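\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpartir}
\usepackage[square,authoryear,semicolon]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rul}{Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uc}{\mathcal{U}^{\kw{cat}}}
\newcommand{\Cat}{\kw{Cat}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\dm}{\kw{dim}}
\newcommand{\Root}{\kw{Root}}
\newcommand{\rt}{\kw{root}}
\newcommand{\out}{\kw{out}}
\newcommand{\hcom}{\kw{hcom}}
\newcommand{\coe}{\kw{coe}}
\newcommand{\fib}{\kw{fib}}
\newcommand{\Flow}{\kw{Flow}}
\newcommand{\Mor}{\kw{Mor}}
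\newcommand{\tr}{\kw{tr}}
\newcommand{\V}{\kw{V}}
\newcommand{\id}{\kw{id}}
\newcommand{\Tm}{\kw{Tm}}
\newcommand{\PTy}{\kw{PTy}}
\newcommand{\Coh}{\kw{Coh}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\dl}{\hat{\lambda}}
\newcommand{\steps}{\longmapsto}
\newcommand{\rr}{^{r\rightsquigarrow r'}}
\newcommand{\sys}[1]{\overrightarrow{\xi_n\hookrightarrow y.#1}}
\newcommand{\e}{\varepsilon}

\title{Computational Directed Type Theory:\\
Univalent Universes of Spaces and Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Directed univalence} identifies the arrows between two types in a suitable
universe with the functions between them. We give it a computational
interpretation. We extend the computational higher type theory of Angiuli, Hou
(Favonia), and Harper by a directed interval and one further type former, and
define in the resulting theory a universe of spaces and a universe of
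$\infty$-categories. Both are themselves $\infty$-categories, both are directed
univalent, and the second classifies cocartesian fibrations between closed
$\infty$-categories. Each of these statements is witnessed by a program with a
deterministic operational semantics, and the theory satisfies
\emph{canonicity}.
\end{abstract}

\section{Introduction}

\citet{afh} explain univalence by evaluation. Their types are specifications of
cubical programs, the univalence axiom is met by one of those programs, and
every closed boolean computes. In this paper we do the same for the principle
that plays the role of univalence in higher category theory.

\paragraph{Directed univalence}

The simplicial type theory of \citet{rs} has a \emph{directed interval} $\two$.
An arrow in a type $X$ is a function $\two\to X$, and $X$ is an
$\infty$-category when its arrows compose uniquely and its invertible arrows are
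its paths. Every function between such types is a functor. The two basic
examples should be the category $\Spc$ of spaces, in which
$\hom_\Spc(A,B)\simeq(A\to B)$, and the category $\Cat$ of categories.

Directed univalence for $\Spc$ holds in simplicial objects of any
$\infty$-topos \citep{crs}, and \citet{wl} give a constructive model of it in
bicubical sets. \citet{chs} construct models of simplicial type theory in a
constructive metatheory. \citet{gwb24,gwb26} define both $\Spc$ and $\Cat$
inside a modal type theory, using axioms that have no computation rules. To our
knowledge, the following theorem gives the first operational semantics with
canonicity for either universe.

\begin{theorem}\label{thm:main}
Computational higher type theory has an extension, with a deterministic
operational semantics, that contains a directed interval $\two$ and subuniverses
$\Spc_\ell\subseteq\Cat_\ell\subseteq\U_\ell$ of each univalent universe, such
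that the following hold.
\begin{enumerate}
\item \emph{Canonicity.} Every closed element of $\bool$ evaluates to
$\kw{true}$ or to $\kw{false}$, and every closed element of $\nat$ is exactly
equal to a numeral.
\item \emph{Objects.} The closed elements of $\Cat_\ell$ are the closed
categories in $\U_\ell$, and those of $\Spc_\ell$ are the discrete ones among
them. We have $\bool,\nat\in\Spc_0$ and $\two\in\Cat_0$, and
$\Spc_\ell,\Cat_\ell\in\Cat_{\ell+1}$.
\item \emph{Directed univalence.} For all $A,B:\Cat_\ell$, transport is an
embedding $\hom(A,B)\to(A\to B)$ that preserves identities and composites. It is
an equivalence when $B:\Spc_\ell$. For closed $A$ and $B$, its image is the core
of the functor category $A\to B$, which contains every closed functor.
\item \emph{Straightening.} A closed family $P:C\to\U_\ell$ over a closed
category factors through $\Cat_\ell$ if and only if $\sum_{c:C}P(c)\to C$ is a
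cocartesian fibration of categories.
\end{enumerate}
\end{theorem}

Types here are defined by the behavior of programs, so part (1) is little more
than a definition, as it is for \citet{afh}. The work lies in finding programs
for parts (2--4).

\paragraph{Categories}

We say \emph{category} for $\infty$-category. Cubical type theory computes
because the Kan condition is imposed uniformly, and we likewise impose the Segal
condition uniformly in a parameter from $\two$. This is the \emph{based Segal}
condition of \citet{ps}, with the order reversed. For closed types in the
standard model it is the usual condition (Remark~\ref{rem:based}).

\paragraph{Flows}

In the constructions of \citet{wl} and \citet{gwb24}, the arrow corresponding to
$f:A\to B$ is a version of
\[
\V_t(f):=\sum\nolimits_{b:B}\big((t=0)\to\fib_f(b)\big).
\]
The difficulty is to show that every arrow has this form. There is a comparison
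map, which is an equivalence at $t=0$ and at $t=1$. To conclude that it is an
equivalence everywhere, \citet{wl} pass to sheaves for a cobar operator, and
\citet{gwb24} postulate that cubes detect equivalences. Both devices turn data
that do not commute with substitution into data that do, and neither suggests a
reduction rule.

We avoid this step by changing the structure that a family is asked to carry. A
\emph{flow} on $P:\two\to\U$ is a family of maps $P(t)\to P(1)$ whose fibers are
determined by their restrictions to $t=0$. Families with flows are plainly the
families $\V(f)$. We prove that a family of categories has at most one flow, and
that $\V_t(f)$ has a flow when $t$ and $f$ vary together. These two facts treat
$\Cat$ and $\Spc$ at once, without any principle of detection by cubes.

\paragraph{Roots}

We define $\Cat$ as the largest universe of categories in which every arrow has
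a flow. Such a definition needs a right adjoint to $\two\to-$, as in the
construction of universes by \citet{lops}; see \citet{riley} for a syntax with
this adjoint. We implement it by \emph{root types}, whose elements are suspended
programs that resume under a binder for a directed name. Presenting the adjoint
by such a destructor follows the higher coinductive types of Shulman's proof
assistant Narya. Adding a second sort of dimension to the cubical meaning
explanations follows the treatment of parametricity by \citet{ch}.

\paragraph{Scope}

The judgments of our theory are relations on programs and are not decidable. We
do not interpret the modalities or the full list of axioms of \citet{gwb24}.
Transport along $\V(f)$ agrees with $f$ up to a path, and we do not claim that it
does so exactly.

\section{Programming language}\label{sec:lang}

We extend the language of \citet[\S2]{afh}, whose dimension names $x,y$ and
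dimensions $r$ we call \emph{path} names and dimensions. We add \emph{directed
names} $\iota$. A \emph{directed dimension} $s$ is an element of the free
bounded distributive lattice on the directed names. The equations $\xi_n$ that
label the tubes of a composition still relate path dimensions only.

\begin{definition}
A context $\Psi$ is a finite set of names of both sorts. A substitution
$\psi:\Psi'\to\Psi$ assigns to each name of $\Psi$ a dimension of the same sort
over $\Psi'$. A \emph{vertex} $\nu$ of $\Psi$ is a substitution that sends every
directed name to $0$ or $1$ and fixes the path names. A \emph{probe} of $\Psi$ is
a substitution $(\Psi',\iota)\to\Psi$ with a distinguished directed name $\iota$.
\end{definition}

Vertices are ordered pointwise, and the directed dimensions over $\Psi$ are
exactly the monotone functions from vertices to $\{0,1\}$. A term is
\emph{closed} if it has no free variables or names, and \emph{static} if it has
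no free variables or directed names.

\subsection{Terms}

\begin{align*}
M:=\cdots&\mid\two\mid\dm(s)\mid\kw{let}(M;\iota.N)\mid\kw{test}(M;N_0,N_1)
\mid\kw{corner}(M)\mid\kw{interp}(M)\\
&\mid\Root(B,M)\mid\rt(H,M)\mid\out(\iota.R)
\end{align*}
We write application by juxtaposition, write $0$ and $1$ for $\dm(0)$ and
$\dm(1)$, and abbreviate
\[
\dl\iota.M:=\lambda a.\kw{let}(a;\iota.M),\qquad
M\wedge N:=\kw{let}(M;\iota.\kw{let}(N;\iota'.\dm(\iota\wedge\iota'))),
\]
and similarly for $\vee$. A \emph{suspension} is a term of one of the forms
\[
\rt(H,M),\qquad\hcom_{\Root(B,M)}\rr(N;\sys{N_n}),\qquad
\coe_{x.\Root(B,M)}\rr(N).
\]

\subsection{Operational semantics}

The new values are $\two$, $\dm(s)$, $\Root(B,M)$, and the suspensions. The terms
$\kw{let}$ and $\kw{test}$ step when their first argument does, and
$\out(\iota.R)\steps\out(\iota.R')$ when $R\steps R'$. In the remaining rules,
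$B$ and $H$ are static and $\e\in\{0,1\}$.

\paragraph{Directed interval}
\begin{align*}
\kw{let}(\dm(s);\iota.N)&\steps N\langle s/\iota\rangle&
\hcom_\two\rr(M;\sys{N_n})&\steps M\\
\kw{test}(\dm(\e);N_0,N_1)&\steps N_\e&
\coe_{x.\two}\rr(M)&\steps M
\end{align*}

\paragraph{Roots}
\begin{align*}
\out(\iota.\rt(H,M))&\steps H(\dl\iota.M)\\
\out(\iota.\hcom_{\Root(B,M)}\rr(N;\sys{N_n}))&\steps
\hcom_{B(\dl\iota.M)}\rr(\out(\iota.N);\sys{\out(\iota.N_n)})\\
\out(\iota.\coe_{x.\Root(B,M)}\rr(N))&\steps
\coe_{x.B(\dl\iota.M)}\rr(\out(\iota.N))
\end{align*}

\paragraph{Interpolation}
Here $\nu$ ranges over the finitely many vertices of the free names of $M$, and
$\nu_0$ is the least one.
\begin{mathpar}
\inferrule{ }{\kw{corner}(M)\steps M\nu_0}
\and
\inferrule{M\nu\Downarrow\dm(\e_\nu)\quad(\forall\nu)}
{\kw{interp}(M)\steps
\dm\big(\textstyle\bigvee_{\e_\nu=1}\bigwedge_{\iota\nu=1}\iota\big)}
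\end{mathpar}

Evaluation is deterministic, commutes with permutations of names, and introduces
no free names. The new values and the displayed rules for the interval and for
roots are \emph{stable}, that is, preserved by all substitutions. The two
interpolation rules are not.

\section{Directed type systems}\label{sec:systems}

We recall the definitions of \citet[\S3]{afh}, now read with the contexts and
substitutions of Section~\ref{sec:lang}. A \emph{candidate type system} is a
relation $\tau(\Psi,A_0,B_0,\varphi)$, saying that the values $A_0$ and $B_0$ are
equal types whose equal values are given by $\varphi$. Let $\alpha$ assign a
relation $\alpha_\psi$ on values to each $\psi:\Psi'\to\Psi$.
\begin{itemize}
\item $\Tm(\alpha)(M,N)$ says that for all composable $\psi_1,\psi_2$ we have
$M\psi_1\Downarrow M_1$ and $N\psi_1\Downarrow N_1$, and that $M\psi_1\psi_2$,
$M_1\psi_2$, $N_1\psi_2$, and $N\psi_1\psi_2$ have values related by
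$\alpha_{\psi_1\psi_2}$.
\item $\PTy(\tau)(\Psi,A,B,\alpha)$ is the analogous condition for types, with
$\alpha_\psi$ the relation that $\tau$ assigns to the values of $A\psi$ and
$B\psi$.
\item $\Coh(\alpha)$ says that values related by $\alpha_\psi$ are related by
$\Tm(\alpha\psi)$.
\end{itemize}
A \emph{type system} is a candidate that is functional in $\varphi$, valued in
partial equivalence relations, symmetric, transitive, and value-coherent (related
values are related by $\PTy(\tau)$).

The systems $\tau^\kappa_\ell$ and $\tau^\kappa_\omega$, for
$\kappa\in\{\kw{pre},\kw{Kan}\}$, are least fixed points of operators with one
clause for each type former. We add two clauses to each operator. For
$T=\Root(B,M)$, a term $R$, and a probe $\psi:(\Psi',\iota)\to\Psi$, put
\[
T^\psi:=(B\psi)(\dl\iota.M\psi),\qquad\out_\psi(R):=\out(\iota.R\psi).
\]
Both are terms over $\Psi'$ when $B$ is static. The new clauses are as follows.
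\begin{description}
\item[\textsc{Two}] relates $\two$ to itself at $\Psi$, with
$\varphi=\{(\dm(s),\dm(s))\}$.
\item[$\textsc{Root}(\tau)$] relates $T=\Root(B,M)$ to $T'=\Root(B',M')$ at
$\Psi$ when $B,B'$ are static and, for each probe $\psi$, there is $\beta^\psi$
with $\PTy(\tau)(\Psi',T^\psi,T'^\psi,\beta^\psi)$ and $\Coh(\beta^\psi)$. Its
relation $\varphi$ consists of the pairs $(V,V')$ of suspensions with
$\Tm(\beta^\psi)(\out_\psi(V),\out_\psi(V'))$ for all probes $\psi$.
\end{description}
The argument $\tau$ occurs only positively, so the fixed points exist and satisfy
the same inclusions as before.

\begin{lemma}
The extended $\tau^\kappa_\ell$ and $\tau^\kappa_\omega$ are type systems.
\end{lemma}
\begin{proof}
The five properties are proved in \citet[\S3.2]{afh} by fixed point induction,
one clause at a time, so it suffices to treat the new clauses. They are immediate
for \textsc{Two}. For \textsc{Root}, each $\beta^\psi$ is unique and valued in
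partial equivalence relations by the induction hypothesis. Hence $\varphi$ is
unique and is a partial equivalence relation. Symmetry and transitivity follow
from the induction hypothesis at each probe, since $\varphi$ depends only on the
$\beta^\psi$. Finally, $T$ and $T'$ are stable values and
$(T\psi_1)^\psi=T^{\psi_1\psi}$. So the clause applies to all their instances,
which gives value-coherence.
\end{proof}

\section{Mathematical meaning explanations}

\subsection{Judgments}

The judgments are those of \citet[\S4]{afh}. Relative to a type system $\tau$,
the terms $A$ and $B$ are equal pretypes at $\Psi$ when
$\PTy(\tau)(\Psi,A,B,\alpha)$ and $\Coh(\alpha)$. In that case the \emph{exact
equality} $M\doteq N\in A\ [\Psi]$ means $\Tm(\alpha)(M,N)$. Equal pretypes are
equal \emph{Kan types} when, in every instance, their operations $\hcom$ and
$\coe$ send equal well-formed inputs to equal elements, both are the identity
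when $r=r'$, and $\hcom$ agrees with each tube whose equation holds. Coercion is
along path names only. An open judgment holds when it holds after every
substitution of dimensions and of equal elements. Our type theory consists of the
judgments that hold in $\tau^{\kw{pre}}_\omega$.

\subsection{Basic lemmas}

\begin{lemma}\label{lem:inherit}
The structural properties and basic lemmas of \citet[\S4]{afh}, and the rules of
\citet[\S\S5.1--5.11]{afh}, hold for the extended systems. In particular:
\begin{enumerate}
\item (Evaluation.) If $M\in A\ [\Psi]$ then $M\Downarrow V$ and
$M\doteq V\in A\ [\Psi]$.
\item (Coherent expansion.) Let $A$ be a pretype. If
$M\psi\steps^*M_\psi$ and $M_\psi\doteq M_{\id}\psi\in A\psi\ [\Psi']$ for every
$\psi:\Psi'\to\Psi$, then $M\doteq M_{\id}\in A\ [\Psi]$.
\item (Head expansion.) If $M$ reduces by stable steps to $M'\in A\ [\Psi]$, then
$M\doteq M'\in A\ [\Psi]$.
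\end{enumerate}
\end{lemma}
\begin{proof}
The proofs apply unchanged, because they use only the following facts about
contexts and substitutions. Substitutions form a category, with a map between any
two contexts, and their action commutes with the term formers. A map into
$(\Psi,x)$ is a map into $\Psi$ together with a path dimension. A path dimension
is $0$, $1$, or a path name. The side conditions of the old reduction rules, and
the equations in restricted judgments, mention only path dimensions. All these
facts remain true. The rules for each type former use only its own clause and the
judgments about its constituents, so they are unaffected by new clauses.
\end{proof}

The rules for universes are proved by induction over all clauses. We return to
them in Rule~\ref{rul:univ}.

\section{Types}\label{sec:types}

We first verify the rules for the two new type formers. From
Section~\ref{sec:cats} onward we work inside the type theory.

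\subsection{Directed interval}

\begin{rul}[Kan type formation]\label{rul:two-kan}
$\two$ is a Kan type, and $\dm(s)\in\two$.
\end{rul}
\begin{proof}
The values $\two$ and $\dm(s)$ are stable, so $\two$ is a pretype containing each
$\dm(s)$. By evaluation, every element is equal to some $\dm(s)$, which mentions
no path names. Hence $N\langle r/y\rangle\doteq N\langle r'/y\rangle$ whenever
$N\in\two\ [\Psi,y]$. The Kan conditions follow from this and head expansion.
\end{proof}

\begin{rul}[Elimination]\label{rul:two-elim}
Suppose $M\doteq\dm(s)\in\two\ [\Psi]$.
\begin{enumerate}
\item If $A$ is a family of pretypes over $a:\two$ and
$N\in A[\dm(\iota)/a]\ [\Psi,\iota]$, then
$\kw{let}(M;\iota.N)\doteq N\langle s/\iota\rangle\in A[M/a]\ [\Psi]$.
\item If $s=\e$ and $N_\e\in A\ [\Psi]$, then
$\kw{test}(M;N_0,N_1)\doteq N_\e\in A\ [\Psi]$.
\end{enumerate}
\end{rul}
\begin{proof}
We have $M\psi\Downarrow\dm(s\psi)$ for every $\psi$. So every instance of the
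left side reduces to the same instance of the right side, and coherent expansion
applies.
\end{proof}

It follows that $\two$ is a bounded distributive lattice up to exact equality. It
also follows that $N\mapsto\dl\iota.N$ and $F\mapsto F(\dm(\iota))$ are inverse,
up to exact equality, between elements over $(\Psi,\iota)$ and dependent
functions on $\two$ over $\Psi$.

Call $\bool$, $\nat$, and $\two$ the \emph{ground types}. Let $|\bool|$ and
$|\nat|$ be the discretely ordered sets of booleans and numerals, and let
$|\two|=\{0<1\}$. Write $\kw{ext}_T$ for $\kw{interp}$ when $T=\two$, and for
$\kw{corner}$ otherwise.

\begin{lemma}\label{lem:ground}
Let $T$ be a ground type.
\begin{enumerate}
\item For $M\in T\ [\Psi]$ and each vertex $\nu$, the term $M\nu$ is equal to a
unique $|M|(\nu)\in|T|$. The function $|M|$ is monotone and determines $M$ up to
exact equality.
\item Let $M$ be any term over $\Psi$ such that $M\nu\in T$ for every vertex
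$\nu$ and the resulting function $|M|$ is monotone. Then
$\kw{ext}_T(M)\in T\ [\Psi]$ and $|\kw{ext}_T(M)|=|M|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By evaluation, an element of $\bool$ equals a boolean constant, and an element of
$\two$ equals some $\dm(s)$. By evaluation and induction on the relation defining
$\nat$, an element of $\nat$ equals a numeral. This proves (1).

For (2), note that each $M\psi$ satisfies the same hypothesis, and that $|M\psi|$
is $|M|$ composed with the action of $\psi$ on vertices. If $T\neq\two$, then
$|M\psi|$ is constant, and $\kw{corner}(M\psi)$ steps to an element equal to that
constant. If $T=\two$, then $\kw{interp}(M\psi)$ steps to the directed dimension
whose value at $\nu'$ is $\max_{\nu\le\nu'}|M\psi|(\nu)=|M\psi|(\nu')$. In both
cases part (1) shows that coherent expansion applies.
\end{proof}

\begin{rul}[Reflection and interpolation]\label{rul:phoa}
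\leavevmode
\begin{enumerate}
\item Every path in a ground type is exactly equal to a constant path. In
particular its end points are exactly equal, and there is no path from $0$ to $1$
in $\two$.
\item Every function from $\two$ to $\bool$ or $\nat$ is exactly equal to a
constant function.
\item (Phoa's principle.) If $F\in\two\to\two$ and $M\in\two$, then
$FM\doteq F0\vee(M\wedge F1)\in\two$.
\end{enumerate}
\end{rul}
\begin{proof}
Apply the path or function to a fresh name and use Lemma~\ref{lem:ground}(1). For
(3), note that $s=s\langle0/\iota\rangle\vee(\iota\wedge s\langle1/\iota\rangle)$
for every directed dimension $s$.
\end{proof}

\subsection{Roots}

\begin{lemma}\label{lem:root}
Let $T=\Root(B,M)$ and $T'=\Root(B',M')$ be terms over $\Psi$ with $B,B'$ static.
Suppose that $T^\psi$ and $T'^\psi$ are equal pretypes for every probe $\psi$.
Then $T$ and $T'$ are equal pretypes. If each of $R,R'$ is either a suspension or
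an element of $T$, then
\[
R\doteq R'\in T\quad\text{if and only if}\quad
\out_\psi(R)\doteq\out_\psi(R')\in T^\psi\ \text{for every probe }\psi.
\]
\end{lemma}
\begin{proof}
The clause \textsc{Root} applies to every instance of $T$ and $T'$. Suspensions
are stable values, and the relation $\varphi$ is preserved by substitution. This
gives $\PTy$ and $\Coh$, and proves the equivalence when $R$ and $R'$ are
suspensions.

By evaluation, it remains to show that $\out_\psi(R)\doteq\out_\psi(V)\in T^\psi$
when $R\in T$ and $R\Downarrow V$. Let $\psi:(\Psi',\iota)\to\Psi$, and extend
each $\chi:\Psi''\to\Psi'$ to $\chi^+:(\Psi'',\iota)\to(\Psi',\iota)$. Since
$R\in T$, the term $R\psi\chi^+$ has a value $V_\chi$ that is related to
$V\psi\chi^+$ at the type $T\psi\chi^+$. At the identity probe of
$(\Psi'',\iota)$, this says
\[
\out(\iota.V_\chi)\doteq\out_\psi(V)\chi\in T^\psi\chi\ [\Psi''].
\]
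Since $\out_\psi(R)\chi\steps^*\out(\iota.V_\chi)$, coherent expansion gives the
claim.
\end{proof}

\begin{rul}[Kan type formation]\label{rul:root-kan}
If moreover $T^\psi$ and $T'^\psi$ are equal Kan types for every probe, then $T$
and $T'$ are equal Kan types.
\end{rul}
\begin{proof}
The hypothesis is closed under substitution, so it suffices to check the Kan
conditions at $\Psi$.

($\hcom$) Take two equal composition problems in $T$ and a probe $\psi$. Apply
$\out_\psi$ to their caps and tubes, and $\psi$ to their dimensions and
equations. We claim that this gives equal composition problems in $T^\psi$. The
list of equations remains valid. The equations mention no directed names, so if
$\chi$ satisfies $\xi_n\psi$ then the probe $\psi\chi^+$ satisfies $\xi_n$. Each
typing and adjacency condition therefore follows from the corresponding condition
in $T$ by Lemma~\ref{lem:root}.

The two composites in $T$ and $T'$ are suspensions. Their images under
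$\out_\psi$ step stably to the composites of the new problems in $T^\psi$ and
$T'^\psi$. These are equal, and they agree with the cap when $r=r'$ and with a
tube when its equation holds. Head expansion and Lemma~\ref{lem:root} give the
same three facts in $T$.

($\coe$) Let $\Psi=(\Psi_0,x)$. A probe $\psi$ of $\Psi_0$ extends to a probe of
$\Psi$ fixing $x$. This gives equal lines of Kan types $x.T^\psi$ and
$x.T'^\psi$, and the instance of the first at $r\psi$ is
$(T\langle r/x\rangle)^\psi$. The term $\out_\psi(\coe_{x.T}\rr(N))$ steps stably
to the coercion of $\out_\psi(N)$ along that line. We conclude as before.
\end{proof}

We write $\U_\ell$ for the Kan universe of level $\ell$.

\begin{rul}[Universes]\label{rul:univ}
The universe rules of \citet[\S5.12]{afh} hold, so each $\U_\ell$ is Kan and
univalent. We have $\two\in\U_\ell$. If $X$ is a static pretype,
$B\in(\two\to X)\to\U_\ell$ is static, and $M\doteq M'\in X$, then
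$\Root(B,M)\doteq\Root(B,M')\in\U_\ell$.
\end{rul}
\begin{proof}
The only step of the original proof that ranges over all type formers is the
induction showing that the elements of a universe are types of the appropriate
kind. Its new cases are Rule~\ref{rul:two-kan}, Lemma~\ref{lem:root}, and
Rule~\ref{rul:root-kan}, whose proofs apply in each of the systems of
Section~\ref{sec:systems}. Univalence is a consequence of the inherited rules.

For the last claim, let $\psi$ be a probe. Since $X$ is static,
$\dl\iota.M\psi\doteq\dl\iota.M'\psi\in\two\to X\psi$. So $B\psi$ sends these
functions to equal types of $\tau^{\kw{Kan}}_\ell$, and the clause \textsc{Root}
applies in that system.
\end{proof}

A \emph{proposition} is a Kan type with a path between any two elements. For $X$
and $B$ as in Rule~\ref{rul:univ}, write $\sqrt B:=\lambda a.\Root(B,a)$.

\begin{rul}[Roots]\label{rul:root}
Let $X$ and $B\in(\two\to X)\to\U_\ell$ be closed.
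\begin{enumerate}
\item (Elimination.) There is a closed element of
$\prod_{p:\two\to X}\big(\prod_{t:\two}\sqrt B(p\,t)\big)\to B(p)$.
\item (Introduction.) Let $\Gamma$, $G\in\Gamma\to X$, and
$H\in\prod_{q:\two\to\Gamma}B(G\circ q)$ be static. Then
$\lambda c.\rt(H,c)\in\prod_{c:\Gamma}\sqrt B(G\,c)$.
\item If there is a closed proof that each $B(p)$ is a proposition, then there is
one that each $\sqrt B(a)$ is a proposition.
\end{enumerate}
\end{rul}
\begin{proof}
For (1), take $\lambda p.\lambda\rho.\out(\iota.\rho(\dm(\iota)))$ and use
Lemma~\ref{lem:root} at the identity probe.

For (2), let $N\doteq N'\in\Gamma$ and let $\psi$ be a probe. The term
$\out_\psi(\rt(H,N))$ steps stably to $(H\psi)(\dl\iota.N\psi)$, and likewise for
$N'$. These are equal elements of $(B\psi)(G\psi\circ\dl\iota.N\psi)$, and this
type is equal to $\Root(B,GN)^\psi$ by Rule~\ref{rul:two-elim}. Now apply head
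expansion and Lemma~\ref{lem:root}.

For (3), let $\Gamma=\sum_{a:X}\sqrt B(a)\times\sqrt B(a)$ and let $G$ be the
first projection. By (1), each $q:\two\to\Gamma$ gives two elements of
$B(G\circ q)$, and the hypothesis gives a path between them. Let $H_x(q)$ be this
path applied to the path name $x$. The term $H_x$ is static, so by (2) each
$(a,R_0,R_1):\Gamma$ gives a line $\rt(H_x,(a,R_0,R_1))$ in $\sqrt B(a)$. Its face
at $x=\e$ agrees with $R_\e$ under every $\out_\psi$, so it equals $R_\e$ by
Lemma~\ref{lem:root}.
\end{proof}

Thus, for a closed property $B$ of arrows, $\sqrt B$ is the largest closed
subtype of $X$ all of whose arrows satisfy $B$. We refer to part (2) as
\emph{root introduction over $\Gamma$}. The restriction to static $\Gamma$, $G$,
and $H$ matters, and we name $\Gamma$ at each use.

\subsection{Categories}\label{sec:cats}

We now reason informally about Kan types, as in \citet{hott}, and write $a=b$ for
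the path type. Each such argument denotes a program. By Rule~\ref{rul:phoa}(1),
the ground types are sets, and equations in $\two$ can be used without transport.
For $i,j,k,t:\two$, define
\[
(i\le j):=(i\wedge j=i),\qquad[t]:=(t=0),\qquad
\up k:=\sum\nolimits_{t:\two}(k\le t),\qquad\Delta^2:=\{(i,j)\mid j\le i\}.
\]
We identify $\up0$ with $\two$, and often use the equivalence
$\sum_{t:\up k}[t]\simeq[k]$.

An \emph{arrow} in $X$ is a function $\two\to X$. We write $\hom_X(a,b)$ for the
type of arrows $p$ with paths $p\,0=a$ and $p\,1=b$, and $X/b$ for the type of
arrows with a path $p\,1=b$. A \emph{triangle} $\Delta^2\to X$ has a first edge
($j=0$), a second edge ($i=1$), and a diagonal. The type $X$ is \emph{Segal} when
restriction to the first and second edges is an equivalence from triangles to
composable pairs; the diagonal is then the composite. Let $\kw{Iso}(X)$ be the
type of arrows equipped with triangles exhibiting a left and a right inverse. We
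use the unit laws for composition, and the naturality of arrows between functions
into a Segal type \citep[\S\S5--6]{rs}. As in \citet{gwb24}, boundary conditions
are expressed by paths.

\begin{definition}\label{def:cat}
A type $X$ is
\begin{enumerate}
\item \emph{simplicial} if, for all $i,j:\two$, the constant map
\[
X\to\kw{Cov}_{i,j}(X):=X^{i\le j}\times_{X^{i=j}}X^{j\le i}
\]
is an equivalence;
\item \emph{based Segal} if, for all $k:\two$, the restriction map
$X^{\up k}\to\sum_{b:X}([k]\to X/b)$ is an equivalence;
\item \emph{complete} if the constant map $X\to\kw{Iso}(X)$ is an equivalence;
\item \emph{discrete} if the constant map $X\to X^\two$ is an equivalence.
\end{enumerate}
A \emph{category} is a type satisfying (1--3). We write $\Uc_\ell$ for the subtype
of $\U_\ell$ of categories. A \emph{closed category} is a closed element of some
$\Uc_\ell$.
\end{definition}

Condition (1), due to \citet{gwb24}, says that elements of $X$ may be defined by
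cases as though $\two$ were totally ordered. In particular, a simplicial
proposition may be proved by assuming first $i\le j$ and then $j\le i$. A based
Segal type is Segal, because
\[
X^{\Delta^2}\simeq\prod\nolimits_jX^{\up j}
\simeq\prod\nolimits_j\sum\nolimits_{b:X}([j]\to X/b)
\simeq\sum\nolimits_{\beta:\two\to X}X/\beta(0).
\]
Repeating this calculation identifies tetrahedra with composable triples, so
composition is associative, naturally in $X$. A discrete simplicial type is a
category, since $\up k$ and $\Delta^2$ are retracts of $\two$ and
$\two\times\two$.

\begin{remark}\label{rem:based}
In the standard model in simplicial spaces, every closed Segal type is based
Segal. Indeed, at a point $k:\Delta^n\to\Delta^1$ whose last zero is the vertex
$m$, condition (2) asks for locality with respect to the inclusion of
$(\Delta^m\times\Delta^1)\cup_{\Delta^m\times\{1\}}\Delta^n$ in the join
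$(\Delta^m\times\Delta^1)\star\Delta^{n-m-1}$. Both sides are Segal equivalent to
the wedge of $\Delta^m\times\Delta^1$ and $\Delta^{n-m}$ at the vertex $(m,1)$. If
$k$ has no zero, the condition is trivial. We do not use this remark below.
\end{remark}

\begin{lemma}\label{lem:limits}
Each condition of Definition~\ref{def:cat} is closed under dependent products and
pullbacks, hence under path types. Conditions (1), (3), and (4) are closed under
dependent sums. The type $\Uc_\ell$ is simplicial.
\end{lemma}
\begin{proof}
Each condition says that a natural map between finite limits of exponentials of
$X$ is an equivalence, and such functors preserve products and pullbacks. In
(1), (3), and (4) the map has the form $X\to\Phi X$. The fiber of
$\Phi(\sum_XY)\to\Phi X$ over the constant at $a$ is $\Phi(Y a)$, which gives
closure under sums.

By univalence, the path types of $\Uc_\ell$ are types of equivalences between
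simplicial types, so they are simplicial. Since $\kw{Cov}_{i,j}$ preserves path
types, $\Uc_\ell\to\kw{Cov}_{i,j}(\Uc_\ell)$ is an embedding. It remains to give it
a section. Let $A$ be a category defined when $i\le j$, let $B$ be one defined when
$j\le i$, and let $e:A\simeq B$ be defined when $i=j$. The pullback
\[
L:=\Big(\prod\nolimits_{i\le j}A\Big)\times_{\prod_{i=j}B}
\Big(\prod\nolimits_{j\le i}B\Big)
\]
is a category. Its projection to $A$ is an equivalence when $i\le j$, its
projection to $B$ is one when $j\le i$, and they commute with $e$ when $i=j$. By
univalence, $L$ maps to $(A,B,e)$.
\end{proof}

The next proof is the last in which we reason about evaluation.

\begin{rul}[Ground categories]\label{rul:ground}
$\bool$ and $\nat$ are closed discrete categories, and $\two$ is a closed category.
\end{rul}
\begin{proof}
We first show that a ground type $T$ is simplicial. At any $\Psi$, let
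$I,J\in\two$ and $(U,W,E)\in\kw{Cov}_{I,J}(T)$, and put
\[
M:=\kw{test}(I;\,U(\langle\_\rangle I),\,W(\langle\_\rangle J)),
\]
where $\langle\_\rangle I$ is the constant path. At each vertex, $M$ is an element
of $T$. It equals the value of $U$ if $I\le J$ there, and the value of $W$ if
$J\le I$ there; when both hold, these values agree by $E$ and
Rule~\ref{rul:phoa}(1).

Two vertices $\nu\le\nu'$ are the ends of a substitution that sends each directed
name to $0$, $\iota$, or $1$. The free lattice on one name is totally ordered, so
after this substitution $I\le J$ or $J\le I$. Then $U$ or $W$ supplies an element
of $T$ whose ends are $M\nu$ and $M\nu'$. Hence $|M|$ is monotone, and
$\kw{ext}_T(M)\in T$ by Lemma~\ref{lem:ground}. Comparing values at vertices shows
that this construction respects equality of its inputs, extends $U$ and $W$, and
returns $N$ when both are constantly $N$. Since $T$ is a set, it is inverse to the
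constant map. With Rule~\ref{rul:phoa}(2), this settles $\bool$ and $\nat$.

To see that $\two$ is based Segal, let $K,N\in\two$ and $U\in[K]\to\two/N$. Let
$U_0$ be the source of the arrow $U(\langle\_\rangle0)$; it is an element wherever
$K=0$. For $I\ge K$, put $M:=\kw{test}(I;U_0,N)$, which is an element at each
vertex. Let $\nu\le\nu'$. If $I\nu'=0$, then $K=0$ along the edge from $\nu$ to
$\nu'$, so $U_0\nu\le U_0\nu'$. If $I\nu=1$, we use $N\nu\le N\nu'$. Otherwise we
use $U_0\nu\le N\nu\le N\nu'$. So $|M|$ is monotone, and $I\mapsto\kw{interp}(M)$
defines a function $\up K\to\two$. This construction respects equality and is
inverse to restriction, since both claims can be checked at vertices, where $I$ is
$0$ or $1$.

Finally, $\hom_\two(a,b)$ is the proposition $a\le b$ by Rule~\ref{rul:phoa}(3), so
completeness is antisymmetry.
\end{proof}

\subsection{Flows}

Fix a level $\ell$, which we omit. A type $Y$ is \emph{$t$-modal} if the constant
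map $Y\to([t]\to Y)$ is an equivalence, and a map is $t$-modal if its fibers are.
This is the open modality of $[t]$, and we use its standard properties
\citep[\S1]{rss}. Modal types include all products indexed by $[t]$, and are
closed under products, sums, path types, and retracts. Modal maps are closed under
composition, products, and passage to path types. If $g$ and $gf$ are modal, so is
$f$. In addition:
\begin{itemize}
\item if $t\le t'$, then $[t']$ implies $[t]$, so $t'$-modal implies $t$-modal;
\item the $1$-modal maps are the equivalences, since $[1]$ is empty.
\end{itemize}

\begin{definition}
A \emph{flow} on $P:\up k\to\Uc$ is a family of $t$-modal maps $v_t:P_t\to P_1$,
for $t:\up k$, with a path $v_1=\id$. We write $\Flow(P)$ for the type of flows.
\end{definition}

Any family of $t$-modal maps $w_t$ from $P_t$ to a fixed type yields the flow
$w_1^{-1}w_t$. The type $\Flow(P)$ is simplicial by Lemma~\ref{lem:limits}.

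\begin{lemma}\label{lem:unique}
$\Flow(P)$ is a proposition. If $v$ is a flow and $D$ is a category, then
\[
v^*:(P_1\to D)\to\prod\nolimits_{t:\up k}(P_t\to D)
\]
is an embedding, and it is an equivalence if $D$ is discrete.
\end{lemma}
\begin{proof}
For $g:P_1\to D$, let $K_g$ be the type of families $w:\prod_t(P_t\to D)$ with a
path $w_1=g$. It is a category by Lemma~\ref{lem:limits}. We show that $z:=v^*g$
is terminal in it, that is, that each $\hom(w,z)$ is contractible.

For $b:P_1$, let $C_b:=\sum_{t:\up k}\fib_{v_t}(b)$. Its fiber over $t=1$ is
contractible, and we take the point $c_b$ of that fiber as base point. The type of
paths from $c_b$ to $(t,y)$ is the proposition $t=1$, so preserving $c_b$ is a
property of maps $C_b\to C_b$. For $j:\two$, define
\[
h_j(t,y):=(t\vee j,y'),
\]
where $y'$ is the element of the $(t\vee j)$-modal type $\fib_{v_{t\vee j}}(b)$
that is given by $y$ under the assumption $[t\vee j]$. This makes sense because the
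assumption implies $t\vee j=t$. Then $h$ is an arrow of pointed maps from the
identity of $C_b$ to the constant map.

Since $\sum_tP_t\simeq\sum_bC_b$, the type $K_g$ is the product over $b$ of the
types of pointed maps $(C_b,c_b)\to(D,g\,b)$, and $z$ corresponds to the constant
maps. Precomposition with $h$ therefore gives an arrow $\theta$ of pointed
self-maps of $(K_g,z)$, from the identity to the constant map. Its components are
arrows $\theta_w:\hom(w,z)$ with $\theta_z=\id$. For any $e:\hom(w,z)$, naturality
gives $\theta_z\circ e=\id\circ\theta_w$, so $e=\theta_w$. Thus $z$ is terminal.

The type of isomorphisms between two terminal objects is contractible, and by
completeness so is the type of paths. Flows form a subtype of $K_{\id}$ consisting
of terminal objects, so $\Flow(P)$ is a proposition. The fiber of $v^*$ over $w$ is
the type of paths from $w$ to the terminal object of $K_{w_1}$, so it is also a
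proposition. If $D$ is discrete then so is $K_{w_1}$, and the arrow $\theta_w$
gives such a path.
\end{proof}

For a category $B$, put $\kw{Over}(B):=\sum_{A:\Uc}(A\to B)$. Given $t:\two$ and an
element $(A,f):\kw{Over}(B)$ that is defined under the assumption $[t]$, put
\[
\V_t(f):=\sum\nolimits_{b:B}\prod\nolimits_{[t]}\fib_f(b)
\ \simeq\ B\times_{B^{[t]}}\prod\nolimits_{[t]}A.
\]
This is a category by Lemma~\ref{lem:limits}, and its projection to $B$ is
$t$-modal.

\begin{lemma}\label{lem:classify}
The map $(P,v)\mapsto(P_1,\lambda\_.(P_0,v_0))$ is an equivalence
\[
\sum\nolimits_{P:\up k\to\Uc}\Flow(P)\ \simeq\
\sum\nolimits_{B:\Uc}([k]\to\kw{Over}(B)).
\]
Its inverse sends $(B,f)$ to the family $t\mapsto\V_t(f)$.
\end{lemma}
\begin{proof}
Let $\kw{Over}_t(B)$ be the subtype of $\kw{Over}(B)$ of $t$-modal maps. The
constant map from $\kw{Over}_t(B)$ to $[t]\to\kw{Over}(B)$ has inverse $\V_t$.
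Indeed, the map $A\to\V_t(f)$ over $B$ is an equivalence if $[t]$ holds, and also
if $f$ is total and $t$-modal. Since $1$-modal maps are equivalences, univalence
identifies the left side of the lemma with
$\sum_B\prod_{t:\up k}\kw{Over}_t(B)$. Now use $\sum_{t:\up k}[t]\simeq[k]$.
\end{proof}

\subsection{Universes}

Taking $k=0$, we regard $\Flow$ as a closed family of propositions on
$\two\to\Uc$.

\begin{definition}
$\Cat:=\sum_{A:\Uc}\sqrt{\Flow}(A)$, and $\Spc$ is the subtype of $\Cat$ of discrete
types. The elements of $\Spc$ are called \emph{spaces}.
\end{definition}

By Rule~\ref{rul:root}(3), both are subtypes of $\U$. By Rule~\ref{rul:root}(1),
every $P:\two\to\Cat$ has a flow $v$, and we define \emph{transport} along $P$ by
$\tr(P):=v_0:P_0\to P_1$. Every $P:\up k\to\Cat$ also has a flow: take the flow of
$t\mapsto P_{k\vee t}$ and restrict it to $\up k$. The flow of a constant family
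consists of identities, by uniqueness.

Not every function between elements of $\Cat$ can be a transport. An arrow in
$\hom_\Cat(A,B)$ is a commuting square, whereas an arrow in $A\to B$ is an arbitrary
natural transformation. We isolate the right functions by a second root. An arrow
$t\mapsto(A_t,B_t,f_t)$ in the closed type $\sum_{A,B:\Cat}(A\to B)$ comes with flows
$a$ on $A$ and $b$ on $B$. Define
\[
\kw{Comm}(A,B,f):=\sum\nolimits_{g:A_1\to B_1}\prod\nolimits_{t:\two}
(g\,a_t=b_tf_t).
\]
This is a fiber of $a^*$, so it is a proposition by Lemma~\ref{lem:unique}. Taking
$t=1$ shows that $g=f_1$. Call $f:A\to B$ a \emph{morphism} if
$\sqrt{\kw{Comm}}(A,B,f)$ holds, and write $\Mor(A,B)$ for the subtype of $A\to B$ of
morphisms.

\begin{lemma}\label{lem:tr-mor}
For every $P:\two\to\Cat$, the function $\tr(P)$ is a morphism.
\end{lemma}
\begin{proof}
Use root introduction over $\two\to\Cat$. An arrow in this type is a square
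$Q:\two\times\two\to\Cat$. The flows in its two variables are an $i$-modal map
$g_{t,i}:Q_{t,i}\to Q_{t,1}$ and a $t$-modal map $h_{t,i}:Q_{t,i}\to Q_{1,i}$. It
suffices to show $g_{1,0}h_{t,0}=h_{t,1}g_{t,0}$ for each $t$.

Fix $t$ and consider the family $j\mapsto Q_{t\vee j,j}$. The maps
\[
g_{1,j}\,h_{t\vee j,j}\qquad\text{and}\qquad h_{t\vee j,1}\,g_{t\vee j,j}
\]
from $Q_{t\vee j,j}$ to $Q_{1,1}$ are $j$-modal, because $j\le t\vee j$. Both are the
identity at $j=1$. So they are flows on the same family, and they agree by
Lemma~\ref{lem:unique}. Now put $j=0$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $i:\two$ and $B:\Cat$. Suppose that $A:\Cat$ and $f:\Mor(A,B)$ are given under
the assumption $[i]$. Then $\V_i(f)$ lies in $\Cat$.
\end{lemma}
\begin{proof}
Use root introduction over the type of all such data $(i,B,A,f)$. An arrow in that
type consists of $\alpha:\two\to\two$, an arrow $B$ in $\Cat$ with flow $b$, and
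morphisms $f_t:A_t\to B_t$ defined under $[\alpha t]$. Put
$Q_t:=\V_{\alpha t}(f_t)$, with projection $\pi_t:Q_t\to B_t$. We must give a flow on
$Q$. By Rule~\ref{rul:phoa}(3),
\[
\alpha t=\alpha0\vee(t\wedge\alpha1)\le\alpha1.
\]
Hence, under $[\alpha1]$, the morphisms $f_t$ are defined for all $t$. In that case
$A$ has a flow $a$, and Rule~\ref{rul:root}(1) gives $f_1a_t=b_tf_t$. This square
induces maps
\[
e_{t,y}:\fib_{f_t}(y)\to\fib_{f_1}(b_ty)\qquad(y:B_t).
\]
Each fiber of $e_{t,y}$ is a fiber of a map from a fiber of $a_t$ to a fiber of
$b_t$. So $e_{t,y}$ is $t$-modal.

Now drop the assumption $[\alpha1]$, and define $w_t:Q_t\to Q_1$ by
\[
w_t(y,z):=\big(b_ty,\ \lambda(\_:[\alpha1]).\,e_{t,y}(z)\big).
\]
Here $z$ is defined under $[\alpha t]$, and therefore under $[\alpha1]$. It suffices
to show that $w_t$ is $t$-modal. This is a simplicial proposition, so we may compare
$t$ with $\alpha1$.
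\begin{enumerate}
\item $t\le\alpha1$. Then also $t\le\alpha t$, so $\pi_t$ and $\pi_1$ are $t$-modal.
Since $\pi_1w_t=b_t\pi_t$ is $t$-modal, so is $w_t$.
\item $\alpha1\le t$. Then $\alpha t=\alpha1$. So $w_t$ lies over the $t$-modal map
$b_t$ and acts on fibers by the $t$-modal maps $\prod_{[\alpha1]}e_{t,y}$. Hence it is
$t$-modal.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Directed univalence]\label{thm:dua}
For all $A,B:\Cat$, transport is an equivalence $\hom_\Cat(A,B)\simeq\Mor(A,B)$. If
$B$ is a space, then every function $A\to B$ is a morphism. For $A,B:\Spc$, transport
is an equivalence $\hom_\Spc(A,B)\simeq(A\to B)$.
\end{theorem}
\begin{proof}
For each $k:\two$, we claim that Lemma~\ref{lem:classify} restricts to an equivalence
\begin{equation}\label{eq:main}
(\up k\to\Cat)\ \simeq\
\sum\nolimits_{B:\Cat}\Big([k]\to\sum\nolimits_{A:\Cat}\Mor(A,B)\Big).
\end{equation}
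The two sides are subtypes of the two sides of that lemma. The forward map respects
them by Lemma~\ref{lem:tr-mor}, and its inverse does by Lemma~\ref{lem:glue}. For
$k=0$, the equivalence is $P\mapsto(P_1,P_0,\tr(P))$. Taking fibers over
$\Cat\times\Cat$ gives the first claim.

For the second, use root introduction over $\sum_{A:\Cat}\sum_{B:\Spc}(A\to B)$.
Along any arrow of this type, $\kw{Comm}$ holds because $a^*$ is an equivalence by
Lemma~\ref{lem:unique}.

Finally, $\V_t(f)$ is discrete when $A$ and $B$ are, by Lemma~\ref{lem:limits}. So
\eqref{eq:main} also holds with $\Spc$ in place of $\Cat$, which gives the third
claim.
\end{proof}

\begin{lemma}\label{lem:simplicial}
$\Cat$ and $\Spc$ are simplicial.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limits}, it suffices to show that the proposition $\sqrt{\Flow}(L)$
is simplicial for each $L:\Uc$. Use root introduction over the type of triples
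$(i,j,L)$ such that $L$ lies in $\Cat$ if $i\le j$, and also if $j\le i$. Given an
arrow $t\mapsto(\alpha t,\beta t,L_t)$, we must prove the simplicial proposition
$\Flow(L)$. So we may compare $\alpha0$ with $\beta0$, and $\alpha1$ with $\beta1$. By
symmetry, assume $\alpha0\le\beta0$.

If $\alpha1\le\beta1$, then $\alpha t\le\beta t$ for all $t$ by
Rule~\ref{rul:phoa}(3). So $L$ is an arrow in $\Cat$ and has a flow.

If $\beta1\le\alpha1$, put $c:=\beta0$. For $t\le c$ we have
$\alpha t\le\alpha0\vee t\le c\le\beta t$. For $t\ge c$ we have
$\beta t=t\wedge\beta1\le\alpha t$. Hence $t\mapsto L_{t\wedge c}$ has a flow $u$, and
the restriction of $L$ to $\up c$ has a flow $w$. The first family is constant on
$\up c$, so $u_c=\id$ by Lemma~\ref{lem:unique}. For each $t$, the type of $t$-modal
maps $L_t\to L_1$ is simplicial, so we may define an element by cases. Take $w_cu_t$
when $t\le c$ and $w_t$ when $c\le t$. These are $t$-modal, and they agree when $t=c$.
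\end{proof}

\begin{theorem}\label{thm:cat}
$\Cat$ and $\Spc$ are categories, and transport preserves identities and composites.
\end{theorem}
\begin{proof}
The same argument applies to both types, and both are simplicial by
Lemma~\ref{lem:simplicial}. The equivalence \eqref{eq:main} is the restriction map of
Definition~\ref{def:cat}(2), followed by the map induced by the equivalences
$\Cat/B\simeq\sum_A\Mor(A,B)$. So $\Cat$ is based Segal.

Transport along a constant arrow is the identity. A triangle $P$ has flows
\begin{equation}\label{eq:triangle}
m_{i,j}:P_{i,j}\to P_{1,j}\quad(i:\up j),\qquad n_j:P_{1,j}\to P_{1,1}.
\end{equation}
The maps $n_jm_{j,j}$ form a flow on its diagonal. By uniqueness, transport along the
diagonal is $n_0m_{0,0}$, the composite of the transports along the two edges.

Since transport is an embedding that preserves identities and composites, it embeds
the isomorphisms from $A$ to $B$ in the equivalences $A\simeq B$. The composite of this
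embedding with the map out of $A=B$ is an equivalence by univalence. Hence both maps
are equivalences, and $\Cat$ is complete.
\end{proof}

It remains to describe the closed objects and morphisms. For a closed category $X$,
let $\kw{Const}(p)$ be the fiber of $X\to X^\two$ over $p$. It is a proposition, by
Lemma~\ref{lem:unique} for a constant contractible family. The \emph{core} of $X$ is
the subtype $X^\simeq:=\sum_{a:X}\sqrt{\kw{Const}}(a)$. By Rule~\ref{rul:root}, it is
discrete, and every closed map from a closed discrete type to $X$ factors through it.
In particular it contains every closed element of $X$.

\begin{lemma}\label{lem:closed}
Every closed family of categories over a closed discrete type factors through $\Cat$.
In particular, every closed category in $\U$ lies in $\Cat$. For closed $A,B:\Cat$, the
subtypes $\Mor(A,B)$ and $(A\to B)^\simeq$ of $A\to B$ coincide.
\end{lemma}
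\begin{proof}
For the first claim, use root introduction over the discrete type. Its arrows are
constant, and constant families have flows.

If $A$ and $B$ are constant along an arrow $t\mapsto f_t$, their flows are identities,
so $\kw{Comm}(A,B,f)$ is equivalent to $\kw{Const}(f)$. Each inclusion now follows by
root introduction over the subtype to be included, using Rule~\ref{rul:root}(1) on its
arrows.
\end{proof}

\subsection{Straightening}

Let $E\to C$ be a map of categories, and let $e$ be an arrow of $E$ with source $a$,
lying over $u$. Then $e$ is \emph{cocartesian} if, for each triangle in $C$ with first
edge $u$, restriction is an equivalence from its lifts with first edge $e$ to the lifts
of its diagonal with source $a$. The map is a \emph{cocartesian fibration} if every $u$
has a cocartesian lift from every $a$ over its source. Cocartesian arrows include
identities and are closed under composition, and the cocartesian lift of $u$ from $a$ is
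unique \citep[\S5]{bw}.

We also use the following criterion, which comes from taking fibers of the restriction
maps. If $X$ is based Segal, then $\sum_XF$ is based Segal if and only if, for all $k$
and $p:\up k\to X$, the restriction map
\begin{equation}\label{eq:inner}
\prod_{t:\up k}F(p\,t)\ \to\
\sum_{z:F(p\,1)}\Big([k]\to\sum_{\sigma:\prod_{t:\two}F(p\,t)}\sigma\,1=z\Big)
\end{equation}
is an equivalence.

\begin{lemma}\label{lem:unstraighten}
For every category $C$ and every $P:C\to\Cat$, the type $\sum_CP$ is a category and its
projection to $C$ is a cocartesian fibration.
\end{lemma}
\begin{proof}
The sum is simplicial and complete by Lemma~\ref{lem:limits}. Along $p:\up k\to C$, the
family $P$ has the form $\V(f)$ for a map $f$ into a category $B$. Its sections are the
maps $\beta:\up k\to B$ together with an element of $[k]\to\fib_f(\beta\,0)$. In these
terms, \eqref{eq:inner} is a pullback of the map
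$B^{\up k}\to\sum_b([k]\to B/b)$, so it is an equivalence.

Given an arrow $u$ of $C$ and $a:P(u\,0)$, write $P\circ u=\V(f)$. Let $e$ be the section
$t\mapsto(f a,\lambda\_.(a,\kw{refl}))$, which the flow sends to a constant arrow. Take a
triangle with first edge $u$, and use the notation \eqref{eq:triangle} for the
restriction of $P$ to it. Put $D:=P_{1,1}$. The map $\mu_{i,j}:=n_jm_{i,j}:P_{i,j}\to D$
is $j$-modal, because $j\le i$. So a section over the triangle is a triangle in $D$
together with a lift through $\mu$ of its first edge. Likewise, a section over the
diagonal is an arrow in $D$ together with a lift of its source.

The restriction map in the definition of a cocartesian arrow is therefore equivalent to
the map that sends a triangle in $D$ with first edge $\mu e$ to its diagonal, regarded as
an arrow with source $\mu a$. Since $\mu e$ is constant, this is an equivalence by the
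Segal condition and the unit law.
\end{proof}

\begin{theorem}[Straightening]\label{thm:straighten}
Let $C$ be a closed category and let $P:C\to\U$ be closed. There is a closed proof that
$P$ factors through $\Cat$ if and only if there is a closed proof that $\sum_CP\to C$ is a
cocartesian fibration of categories.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:unstraighten}. For the other, the fibers of $P$ are
categories by Lemma~\ref{lem:limits}. Use root introduction over $C$. Given
$p:\two\to C$, we must find a flow on $P_t:=P(p\,t)$.

For $i\le j$, cocartesian lifts of the arrow $t\mapsto p(i\vee(t\wedge j))$ define a map
$\tau_{i,j}:P_i\to P_j$. By the properties of cocartesian arrows, $\tau_{i,i}=\id$ and
$\tau_{j,1}\tau_{i,j}=\tau_{i,1}$. We claim that $\tau_{k,1}$ is $k$-modal.

Fix $b:P_1$ and put $F_t:=\fib_{\tau_{t,1}}(b)$. The type $\sum_tP_t$ is the pullback of
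$\sum_CP$ along $p$, and $\sum_tF_t$ is a fiber of its map to $P_1$. So $\sum_tF_t$ is a
category, by Rule~\ref{rul:ground} and Lemma~\ref{lem:limits}. Apply \eqref{eq:inner} to
the inclusion $\up k\to\two$. Since $F_1$ is contractible, it exhibits
$\prod_{t:\up k}F_t$ as a product indexed by $[k]$. Hence this type is $k$-modal.

The maps $\tau_{k,t}$ induce a map $F_k\to\prod_{t:\up k}F_t$. Its composite with
evaluation at $k$ is the map of fibers induced by $\tau_{k,k}$, which is an equivalence.
Thus $F_k$ is a retract of a $k$-modal type, and is $k$-modal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theory extends that of \citet{afh} by Lemma~\ref{lem:inherit} and
Rule~\ref{rul:univ}. Part (1) follows from the definition of $\bool$ and from
Lemma~\ref{lem:ground}. Part (2) follows from Lemma~\ref{lem:closed},
Rule~\ref{rul:ground}, and Theorem~\ref{thm:cat}. Part (3) follows from
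Theorems~\ref{thm:dua} and~\ref{thm:cat} and Lemma~\ref{lem:closed}. Part (4) is
Theorem~\ref{thm:straighten}.
\end{proof}

\subsection{Closure properties}

Finally, we show that the new universes are closed under enough type formers to program
with them.

\begin{rul}[Introduction]\label{rul:closure}
\leavevmode
\begin{enumerate}
\item $\Cat_\ell$ and $\Spc_\ell$ are closed under dependent sums, and under products
indexed by any closed $X\in\U_\ell$. Also, $\Spc_\ell$ is closed under path types.
\item The cores $\Spc_\ell^\simeq$ are univalent universes that contain $\bool$ and $\nat$
and are closed under dependent sums, dependent products, and path types. Moreover,
$\Spc_\ell^\simeq$ lies in $\Spc_{\ell+1}^\simeq$.
\end{enumerate}
\end{rul}
\begin{proof}
In (1), the types in question are categories by Lemmas~\ref{lem:limits}
and~\ref{lem:unstraighten}, and they are discrete when their constituents are. We use root
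introduction over the type of inputs of each former.

For products, take the product of the flows. For sums, an arrow of inputs consists of
$A_t:\Cat$, with flow $a$, and $B_t:A_t\to\Cat$. Given $y:A_t$ and $j\ge t$, let $y_j$ be
the element of the $j$-modal type $\fib_{a_j}(a_ty)$ given by $y$ under $[j]$. Then
$y_t=y$ and $y_1=a_ty$. The flow of $j\mapsto B_j(y_j)$ on $\up t$ gives a $t$-modal map
$B_t(y)\to B_1(a_ty)$. These maps assemble over $a_t$ into a $t$-modal map of sums.

For path types, let $y_t,y_t':A_t$. The map from $y_t=y_t'$ to $a_ty_t=a_ty_t'$ is
$t$-modal. Its codomain is constant in $t$, because $A_1$ is discrete.

In (2), $\Spc_\ell^\simeq$ is a subtype of $\U_\ell$, hence univalent. It is equivalent to
$\hom_{\Cat_{\ell+1}}(\mathbf1,\Spc_\ell)$, where $\mathbf1$ is a closed contractible type,
so it is simplicial. It is therefore a closed discrete category. The type of inputs of
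each former, such as $\sum_{A:\Spc_\ell^\simeq}(A\to\Spc_\ell^\simeq)$, is closed and
discrete, and the outputs are discrete categories. So the outputs lie in $\Spc_\ell$ by
Lemma~\ref{lem:closed}, and then in its core. The same argument over $\mathbf1$ applies to
$\bool$, $\nat$, and $\Spc_\ell^\simeq$.
\end{proof}

\section{Rules}

For reference we collect the rules for the universes, which are added to those of
\citet[\S6]{afh} and those of Section~\ref{sec:types}. We suppress the inclusions of
subtypes. The symbols $\simeq$ and $=$ in a conclusion mean that a program of the
corresponding type has been constructed.

\begin{mathpar}
\inferrule{A\in\Uc_\ell\\ A\text{ closed}}{A\in\Cat_\ell}
\and
\inferrule{ }{\Spc_\ell\in\Cat_{\ell+1}}
\and
\inferrule{ }{\Cat_\ell\in\Cat_{\ell+1}}
\and
\inferrule{A,B\in\Cat_\ell\\ f\in A\to B\\ A,B,f\text{ closed}}{f\in\Mor(A,B)}
\and
\inferrule{A\in\Cat_\ell\\ B\in\Spc_\ell\\ f\in A\to B}{f\in\Mor(A,B)}
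\and
\inferrule{f\in\Mor(A,B)}{\V(f)\in\hom_{\Cat_\ell}(A,B)}
\and
\inferrule{P\in\hom_{\Cat_\ell}(A,B)}{\tr(P)\in\Mor(A,B)}
\and
\inferrule{f\in\Mor(A,B)}{\tr(\V(f))=f}
\and
\inferrule{P\in\hom_{\Cat_\ell}(A,B)}{\V(\tr(P))=P}
\and
\inferrule{A,B\in\Spc_\ell}{\hom_{\Spc_\ell}(A,B)\simeq(A\to B)}
\end{mathpar}

For example, every $F\in\Spc\to\Spc$ acts on functions by $F(f):=\tr(F\circ\V(f))$, and
this action is functorial by Theorem~\ref{thm:cat}. Every element of
$\prod_{X:\Spc}(FX\to GX)$ is natural, by $\kw{Comm}$ along $\V(f)$. Any closed boolean
defined using these actions evaluates. It has the same value as any other closed boolean
joined to it by a path, by Rule~\ref{rul:phoa}(1). This provides, in all dimensions, the
generic functorial action that \citet{lh} proposed in dimension two.

\section{Future work}

\paragraph{Formal directed type theory}

Our rules suggest a formal calculus in which the restriction to static terms is expressed
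by a modality. We have not proved normalization for such a calculus. Nor have we
interpreted it, with its exact equalities, in the standard model.

\paragraph{Opposites and colimits}

The Yoneda embedding into $\Spc$ requires opposite and twisted arrow categories, which our
language lacks. We also have not constructed general colimits in $\Spc$ or $\Cat$. In
particular, we do not claim that the circle of \citet{afh} is simplicial. Higher inductive
spaces will probably need additional constructors that make them simplicial and discrete.

\end{document}
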